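\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Time behavior of the KPZ nonequilibrium potential:\\ decay rate, time of the maximum, and the role of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{nonequilibrium potential} (NEP) of the KPZ equation, evaluated along the history of the interface, is
\[
\Phi=\int\dd x\left[\frac\nu2(\nabla h)^2-\frac\lambda2\int_0^t\dd s\,\dot h\,(\nabla h)^2\right].
\]
Its mean has been reported to pass through a maximum and then to decay at a rate $B\sim\lambda^2$, in any substrate dimension $d$. We treat this problem rigorously for noise with a finite correlation length, with estimates that are uniform in the system size. For $d\le3$ the rate is of order $\lambda^2(1+\lambda)^{-4/3}$ at \emph{every} coupling, so that the quadratic law gives way to $B\sim\lambda^{2/3}$. For $d\ge4$ the same holds at weak and at strong coupling. We obtain the exact weak-coupling amplitude in all dimensions. Finally, we show that the maximum occurs at a time proportional to $\lambda^{-4/(d+2)}$ when $\lambda\to0$ in a large system, and to $\lambda^{-1}$ when $\lambda\to\infty$, and we compute both prefactors.
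\end{abstract}

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) equation \cite{kpz,krug},
\begin{equation}\label{kpz}
\partial_th(x,t)=\nu\nabla^2h+\frac\lambda2(\nabla h)^2+\xi(x,t),
\end{equation}
describes an interface that grows on a $d$-dimensional substrate. Here $\xi$ is a centered Gaussian noise with correlation length $a$,
\[
\av{\xi(x,t)\xi(x',t')}=D\,a^{-d}R\big((x-x')/a\big)\,\delta(t-t').
\]
Much of what is known about it comes from two reformulations:
\begin{enumerate}
\item The Hopf--Cole variable $\exp(\lambda h/2\nu)$ is the partition function of a directed polymer in the random potential $\xi$.
\item The gradient $u=\nabla h$ obeys a randomly forced Burgers equation, which is Galilean invariant and develops shocks when the viscosity is small.
\end{enumerate}

A third point of view was proposed by Wio \cite{wio09}, who associated a nonequilibrium potential (NEP) with Eq.~\eqref{kpz}. Wio, Rodr\'{\i}guez, Gallego, Deza and Revelli \cite{wio15} (see also \cite{wio17}) evaluated it along the trajectory, in the form
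\begin{equation}\label{nep}
\Phi=\int\dd x\left[\frac\nu2(\nabla h)^2-\frac\lambda2\int_0^t\dd s\,\dot h\,(\nabla h)^2\right].
\end{equation}
In their simulations for $d=1,2,3$, the mean NEP reaches a maximum and then falls linearly in time, at a rate $B\sim\lambda^2$. They explained this law, and argued that it holds for any $d$, by replacing $\dot h$ with the asymptotic front velocity $v$. Per unit volume, this amounts to $B=v^2$. For the time of the maximum they fitted powers $\lambda^{-1.14}$, $\lambda^{-0.98}$ and $\lambda^{-0.79}$. They took this time as a proxy for the crossover from the Edwards--Wilkinson (EW) regime, and the drift of the exponent as support for an upper critical dimension.

Later work connected the NEP with entropy production and fluctuation theorems \cite{wio20,rod21}. For $d=1$ and a Fourier cutoff, Niggemann and Seifert \cite{ns20,ns21} found an entropy production rate exactly proportional to $\lambda^2$. Their calculation rests on the Gaussian steady state of that model, which is not available for $d>1$ or for correlated noise. On the mathematical side, Boritchev \cite{bor} bounded the moments of $u$ uniformly in the viscosity, in a box of fixed size. Dunlap, Graham and Ryzhik \cite{dgr,dun} bounded the second moment uniformly in the size, and higher moments were recently bounded for two-dimensional growth equations in \cite{crit}. To our knowledge, neither $B$ for $d>1$ nor the time of the maximum has been determined.

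The aim of this article is to derive both. Let $L$ be the system size, $\varphi(t)=L^{-d}\av\Phi$, and let $\lambda$ now stand for the dimensionless coupling. We prove the following statements, with constants that do not depend on $L$.
\begin{enumerate}
\item[(A)] The rate $B=-\lim_{t\to\infty}\varphi(t)/t$ exists for all $d$ and $\lambda$. For $d\le3$ and \emph{every} $\lambda>0$,
\begin{equation}\label{main}
\tfrac12v^2\le B\le Cv^2,\qquad
\frac{c\,\lambda^2}{(1+\lambda)^{4/3}}\le v^2\le\frac{C\lambda^2}{(1+\lambda)^{4/3}} .
\end{equation}
The same is true for $d\ge4$, except that $B\ge v^2/2$ is proved only for small and for large $\lambda$.
\item[(B)] In any dimension, $B=B_0\lambda^2+O(\lambda^{21/10})$ as $\lambda\to0$, with $B_0$ given by Eq.~\eqref{B0}. The limit of $B/v^2$ is at least $1+3/(2d)$, and it equals $3$ for $d=1$.
\item[(C)] In any dimension, the time of the maximum is asymptotic to an explicit constant times $\lambda^{-4/(d+2)}$ if $\lambda\to0$ with $L\gg\lambda^{-2/(d+2)}$. It is asymptotic to an explicit constant times $\lambda^{-1}$ if $\lambda\to\infty$. See Eqs.~\eqref{tweak} and \eqref{tstrong}.
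\end{enumerate}

In Section 2 we express $\varphi$ through moments of the gradient and estimate them. Section 3 contains the results that hold at any coupling, including the effect of a driving force. The weak- and strong-coupling limits are worked out in Section 4, and Section 5 gives the conclusions.

\section{The functional}

We measure $x$, $t$ and $h$ in units of $a$, $a^2/\nu$ and $(Da^{2-d}/\nu)^{1/2}$. This sets $\nu=D=a=1$ and leaves the single coupling $\lambda(Da^{2-d}/\nu^3)^{1/2}$, again called $\lambda>0$. The interface starts from $h=0$ in a periodic box of side $L\ge L_0$.

The function $R\not\equiv0$ is smooth, even, nonnegative and supported in $(-L_0/2,L_0/2)^d$, and its Fourier transform satisfies $\hat R\ge0$. The noise covariance is its periodic extension $R_L$. We write $W=\int_0^t\xi\,\dd s$ and
\[
\Sigma_{ij}=-\partial_i\partial_jR(0),\qquad \epsilon=\tfrac12\tr\Sigma,\qquad
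\mu=\frac1{2L^d}\sum_{k\ne0}\hat R(k)\,\delta_k ,
\]
where $k\in(2\pi/L)\mathbb Z^d$. The measure $\mu$ is the stationary spectrum of the gradient in the EW model ($\lambda=0$).

Throughout, $c$ and $C$ are positive constants that depend on $d$, $R$ and the exponents involved, but \emph{never} on $t$, $L$ or $\lambda$. The moments of $\mu$ are bounded, and its mass is $m_0=\frac12[R(0)-L^{-d}\hat R(0)]\ge c$. Comparing the sum with an integral gives
\begin{equation}\label{ir}
\int e^{-k^2T}\mu(\dd k)\le C(1+T)^{-d/2}.
\end{equation}

Let $P_\tau=e^{\tau\nabla^2}$, with kernel $p_\tau$ on $\mathbb R^d$. Let $\mathsf E$ denote the average over a Brownian path $X$ with generator $\nabla^2$ and $X_0=0$. The solution of Eq.~\eqref{kpz} is given by the Feynman--Kac formula (cf.\ \cite{bc})
\begin{equation}\label{fk}
Z(x,t):=e^{\lambda h(x,t)/2}=\mathsf E\exp\left[\frac\lambda2\int_0^t\xi(x+X_s,t-s)\,\dd s\right].
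\end{equation}
Differentiating under $\mathsf E$, and applying Jensen's inequality to $1/Z$, shows that $h$ and its spatial derivatives have finite moments on bounded time intervals. This justifies the averages of It\^o's formula taken below.

All our fields are statistically homogeneous. Hence $\|f\|_p:=\av{|f(x)|^p}^{1/p}$ does not depend on $x$, we may integrate by parts inside $\av\cdot$, and $\|K*f\|_p\le\|f\|_p\int|K|$ for any kernel $K$.

We take Eq.~\eqref{nep} as the definition of $\Phi$; no independence of the path is assumed. The covariation of $|u|^2$ and $h$ is proportional to $u\cdot\nabla R(0)=0$, so the It\^o and Stratonovich readings of the time integral agree. Put
\[
b=\nabla^2h+\frac\lambda2|u|^2,\qquad m(t)=\av{|u|^2},\qquad Q(t)=\av{|u|^4}.
\]
Then $\partial_t\av h=\av b=\lambda m/2$, and
\begin{equation}\label{phi}
\varphi(t)=\frac{m(t)}2-\int_0^t\mathcal B(s)\,\dd s,\qquad
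\mathcal B=\frac\lambda2\av{|u|^2b}=\frac{\lambda^2}4Q+\frac\lambda2\av{|u|^2\nabla^2h}.
\end{equation}
It\^o's formula for $|u|^2$ gives $\dot m/2=\epsilon-\av{b\nabla^2h}$. This has two consequences:
\begin{gather}
-\dot\varphi=\av{b^2}-\epsilon\ \ge\ \frac{\lambda^2m^2}4-\epsilon,\label{lyap}\\
\frac\lambda2\int_0^t\av{|u|^2\nabla^2h}\,\dd s\ \le\ \epsilon t-\frac{m(t)}2 .\label{energy}
\end{gather}
To go further we need to control $Q$ and the cubic term in Eq.~\eqref{phi}, without knowing the steady state.

\subsection{On the mean square gradient}

We first recall the standard relation between a polymer's free energy and its replica overlap \cite{comets}. By time reversal, $Z(0,t)$ has the law of $\tilde Z_t=\mathsf E\,\mathcal E_t(X)$, where $\mathcal E_t(X)=\exp[\frac\lambda2\int_0^t\xi(X_s,s)\dd s]$. It\^o's formula gives
\[
\partial_t\av{\ln\tilde Z_t}=\frac{\lambda^2}8[R(0)-\Omega(t)],\qquad
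\Omega(t)=\mathsf E\left[R_L(X_t-X'_t)\,\big\langle\mathcal E_t(X)\mathcal E_t(X')\tilde Z_t^{-2}\big\rangle\right],
\]
with $X'$ an independent copy of $X$. The left-hand side equals $\lambda^2m/4$. Every Fourier mode of $R_L$ makes a nonnegative contribution to $\Omega$, and the zero mode contributes $L^{-d}\hat R(0)$. Therefore
\begin{equation}\label{m}
m(t)=\tfrac12[R(0)-\Omega(t)]\le m_0 .
\end{equation}
A time-averaged form of this bound appears in \cite{dgr,dun}.

For a fixed path, $\ln\mathcal E_t$ is a centered Gaussian of variance $\lambda^2R(0)t/4$. If $\lambda^2t\le1$, the norms $\|\mathcal E_t-1\|_p$ and $\|\tilde Z_t-1\|_p$ are thus at most $C\lambda\sqrt t$, and $\|1/\tilde Z_t\|_p\le C$ by Jensen's inequality. Since $R\ge0$, H\"older's inequality yields
\begin{equation}\label{overlap}
\Omega(t)=\big[1+O(\lambda\sqrt t)\big]\,L^{-d}\sum_k\hat R(k)e^{-2k^2t}\qquad(\lambda^2t\le1).
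\end{equation}

\subsection{Loss of memory in the KPZ dynamics}

Although $\Phi$ involves the whole history, the gradient forgets the remote past. We show this by combining Galilean invariance and concentration over dyadic time scales. The strategy goes back to the straightness estimates of \cite{newman,bck}, and a dyadic convexity argument with the same exponent $1/4$ is used in \cite[Sec.~3.2]{crit}. We need it for all $d$, with the explicit dependence on $\lambda$.

Fix $t$, and let $\Psi_T(x)$ be the average of $h(x,t)$ over the noise in the window $[t-T,t]$, the earlier noise being frozen. For $T\ge t$ it is a constant.

A shift of the noise in the window, of unit Cameron--Martin norm, changes the integral in Eq.~\eqref{fk} by at most $\sqrt{R(0)T}$ for every path. It therefore changes $h(x,t)$ by at most the same amount. The Gaussian concentration inequality \cite{bog} states that a functional with Lipschitz constant $K$ in this norm differs from its mean by at most $C_pK$ in $L^p$. Hence
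\begin{equation}\label{conc}
\|h-\Psi_T\|_p\le C\sqrt T .
\end{equation}

For $T\le t$ write
\[
Z(x,t)=\int_{\mathbb R^d}p_T(x-y)\,G(x,y)\,Z(y,t-T)\,\dd y,
\]
where $G(x,y)$ is the Feynman--Kac weight of the window, averaged over Brownian bridges from $x$ to $y$. Then $G(x,y)$ equals $G(0,y)$ computed with the sheared noise $\xi(z+(1-s/T)x,\,t-s)$. That noise has the same law as $\xi$ and is independent of $Z(\cdot,t-T)$. So we may replace $G(x,y)$ by $G(0,y)$ when computing $\Psi_T(x)$. Now $p_T(x-y)=e^{-x^2/4T}e^{x\cdot y/2T}p_T(y)$, and the logarithm of a Laplace transform is convex. It follows that
\[
\Psi_T(x)+\frac{x^2}{2\lambda T}\quad\text{is a convex function of }x .
\]

For a unit vector $e$ and $r>0$, convexity gives
\[
\partial_e\Psi_T(0)\le\frac{\Psi_T(re)-\Psi_T(0)}r+\frac r{2\lambda T}.
\]
By Eq.~\eqref{conc}, replacing $\Psi_T$ with $\Psi_{2T}$ in the difference quotient costs at most $C\sqrt T/r$ in $L^p$. The new quotient is an average of $\partial_e\Psi_{2T}$ over a segment. With $f^+=\max(f,0)$, the quantity $\alpha(T)=\|(\partial_e\Psi_T)^+\|_p$ thus satisfies
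\[
\alpha(T)\le\alpha(2T)+\frac{C\sqrt T}r+\frac r{2\lambda T}.
\]
Choose $r=\lambda^{1/2}T^{3/4}$ and sum over the scales $2^nT$, recalling that $\alpha$ vanishes beyond $t$. As $e$ is arbitrary,
\begin{equation}\label{memory}
\|\nabla\Psi_T\|_p\le C(\lambda^2T)^{-1/4}.
\end{equation}

Now use Eqs.~\eqref{conc} and \eqref{memory} with $T=|z|^{4/3}\lambda^{-2/3}$, or Eq.~\eqref{conc} alone with $T=t$. This gives
\begin{equation}\label{incr}
\|h(\cdot+z)-h\|_p\le C\min\big(t^{1/2},\,\lambda^{-1/3}|z|^{2/3}\big).
\end{equation}
Since $P_\tau u(x)=\int\nabla p_\tau(z)[h(x-z)-h(x)]\dd z$, we also have
\begin{equation}\label{smooth}
\|P_\tau u\|_p\le C(\lambda^2\tau)^{-1/6}.
\end{equation}

\subsection{On the statistics of the gradient}

To pass from increments to gradients we need a one-sided bound on the curvature. Such bounds are usually derived from Kruzhkov's maximum principle \cite{bor,dun}. We work with moments instead, in the spirit of \cite{bps}, so that $L$ does not enter.

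The variable $w_i=-\partial_i^2h$ obeys
\[
\partial_tw_i=\nabla^2w_i+\lambda u\cdot\nabla w_i-\lambda|\partial_iu|^2-\partial_i^2\xi,
\qquad|\partial_iu|^2\ge w_i^2 .
\]
Take $p\ge d+2$ and apply It\^o's formula to $y=\sum_i\av{(w_i^+)^p}$. The diffusion term makes a nonpositive contribution. After an integration by parts, the transport term contributes
\[
\lambda\sum_{i,j}\av{w_j(w_i^+)^p}\le\lambda d\sum_i\av{(w_i^+)^{p+1}},
\]
by Young's inequality. Therefore
\[
\dot y\le-\lambda(p-d)\sum_i\av{(w_i^+)^{p+1}}+C\sum_i\av{(w_i^+)^{p-2}}
\le-c\lambda\,y^{1+1/p}+Cy^{1-2/p}.
\]
Since $y(0)=0$, we get $y^{1/p}\le C\min(t^{1/2},\lambda^{-1/3})$. Moreover $\|w_i\|_1=2\|w_i^+\|_1$, because $\av{w_i}=0$. By Taylor's formula,
\[
\pm\partial_ih(x)\le h(x\pm e_i)-h(x)+\int_0^1w_i^+(x\pm re_i)\,\dd r .
\]
Together with Eq.~\eqref{incr}, these facts prove that for every finite $p$
\begin{equation}\label{grad}
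\|u\|_p+\|w_i^+\|_p+\|\partial_i^2h\|_1\le C\min\big(t^{1/2},\lambda^{-1/3}\big).
\end{equation}

In particular $m\le C(1+\lambda)^{-2/3}$, by Eqs.~\eqref{m} and \eqref{grad}. For a matching lower bound, fix a smooth vector field $\chi$ supported in $(-L_0/4,L_0/4)^d$, with $\rho=\nabla\cdot\chi\not\equiv0$. Let $Y(t)=\int\rho h\,\dd x=-\int\chi\cdot u\,\dd x$. For $\tau\le t$,
\[
Y(t)=Y(t-\tau)+\int\rho\,[W(t)-W(t-\tau)]\,\dd x+\int_{t-\tau}^t\dd s\int\rho\,b\,\dd x .
\]
The second term is a centered Gaussian, independent of the first. Its variance is $c\tau$, with $c>0$ because $\hat R>0$ near the origin and $\hat\rho$ is analytic. The mean modulus of the third term is at most $C\tau\sup(\sqrt m+\lambda m)\le C\tau(1+\lambda)^{1/3}$. Thus
\[
C\sqrt{m(t)}\ge\av{|Y(t)|}\ge c\sqrt\tau-C\tau(1+\lambda)^{1/3}.
\]
Taking for $\tau$ a small multiple of $\min(t,(1+\lambda)^{-2/3})$, we arrive at
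\begin{equation}\label{mtwo}
c\min\big(t,(1+\lambda)^{-2/3}\big)\le m(t)\le C(1+\lambda)^{-2/3}.
\end{equation}

\subsection{Expansion around the EW solution}

The bound \eqref{grad} deteriorates as $\lambda\to0$. We now show that in this limit $u$ stays close to the EW gradient $\zeta(t)=\int_0^t\nabla P_{t-s}\,\dd W(s)$ \emph{at all times}, also after the crossover to the KPZ regime.

Setting all fields to zero at negative times, we have for any $T>0$
\begin{equation}\label{duh}
u(t)=\zeta_T+P_Tu(t-T)+N_T,\qquad N_T=\frac\lambda2\int_0^T\nabla P_\tau|u(t-\tau)|^2\,\dd\tau .
\end{equation}
Here $\zeta_T=\zeta(t)-P_T\zeta(t-T)$ is Gaussian, centered and independent of $u(t-T)$. It satisfies $\|\zeta_T\|_p+\|\nabla\zeta_T\|_p\le C$.

Let $\lambda\le1$ and $M_p=1+\sup_t\|u(t)\|_p$. Then $\|N_T\|_p\le C\lambda\sqrt T\,M_{2p}^2$, and Eq.~\eqref{smooth} gives
\[
M_p\le C\big[1+(\lambda\sqrt T)^{-1/3}+\lambda\sqrt T\,M_{2p}^2\big].
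\]
The choice $\lambda\sqrt T=M_{2p}^{-3/2}$ yields $M_p\le CM_{2p}^{1/2}$. Iterating finitely many times and then using Eq.~\eqref{grad}, we find $M_p\le C\lambda^{-\eta}$ for every $p$ and every $\eta>0$.

Next take $T=1/\lambda$ and $\eta$ small, so that $\|N_T\|_2\le C\lambda^{1/2-2\eta}$. For $t\le T$ we simply have $u-\zeta=N_T$. For $t>T$, Eq.~\eqref{ir} gives
\[
\|\zeta_T\|_2^2\ge m_0-C\lambda^{1/2},\qquad \|P_T\zeta(t-T)\|_2^2\le C\lambda^{1/2}.
\]
So the recent noise alone almost saturates the bound \eqref{m}, which leaves little room for the contribution of the past. Indeed, by independence,
\[
\|P_Tu(t-T)\|_2^2=\|u(t)-N_T\|_2^2-\|\zeta_T\|_2^2\le C\lambda^{1/2-2\eta}.
\]
In both cases $\|u-\zeta\|_2\le C\lambda^{1/4-\eta}$. Interpolation with $\|u-\zeta\|_q\le C\lambda^{-\eta}$, for large $q$, gives any exponent below $1/8$ in $L^4$. In particular,
\begin{equation}\label{ew}
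\sup_t\|u(t)-\zeta(t)\|_4\le C\lambda^{1/9}\qquad(\lambda\le1).
\end{equation}

Two bounds valid for all $\lambda$ follow:
\begin{equation}\label{Q}
Q(t)\le C(1+\lambda)^{-4/3},\qquad \|u(\cdot+z)-u\|_4\le C(1+\lambda)|z|^{1/2}.
\end{equation}
The first combines Eqs.~\eqref{grad} and \eqref{ew}. For the second, take $T=1$ in Eq.~\eqref{duh}. The first two terms there are bounded in $L^4$ together with their gradients. For $N_1$, use $\lambda M_8^2\le C(1+\lambda)$ and $\int|\nabla p_\tau(x+z)-\nabla p_\tau(x)|\dd x\le C|z|^{1/2}\tau^{-3/4}$.

\section{Exact results for $\Phi[h]$}

\subsection{The cubic term}

The term $\av{|u|^2\nabla^2h}$ in Eq.~\eqref{phi} vanishes for $d=1$. For $d>1$ it can be negative and competes with $Q$. We use the dynamics to rewrite it as a quartic expression.

For a homogeneous field $u$, put $U=P_\tau u$, $\psi=P_\tau|u|^2$ and
\begin{equation}\label{J}
J_\tau[u]=\Big\langle|U|^2\nabla^2\psi-\sum_{i,j}U_iU_j\,\partial_i\partial_j\psi\Big\rangle .
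\end{equation}
The field $H(s)=P_{t-s}h(s)$ goes from $H(0)=0$ to $H(t)=h(t)$. It obeys $\dd H=\frac\lambda2\psi\,\dd s+P_{t-s}\dd W$ and $\nabla H=U$, where $U$ and $\psi$ are built from $u(s)$ with $\tau=t-s$.

Apply It\^o's formula to $|\nabla H|^2\nabla^2H$. The second-order terms are linear in derivatives of $H$, with deterministic coefficients, so they average to zero. Integrating by parts,
\[
\partial_s\av{|\nabla H|^2\nabla^2H}
=\frac\lambda2\av{2(U\cdot\nabla\psi)\,\nabla\cdot U+|U|^2\nabla^2\psi}=\lambda J_{t-s}[u(s)].
\]
We have obtained the exact formula
\begin{equation}\label{Bt}
\mathcal B(t)=\lambda^2\left[\frac{Q(t)}4+\frac12\int_0^tJ_\tau[u(t-\tau)]\,\dd\tau\right].
\end{equation}

By Eq.~\eqref{Q}, $\|\partial_i\partial_j\psi\|_2\le C\min(\tau^{-1},(1+\lambda)\tau^{-3/4})$. With Eq.~\eqref{smooth}, this gives an integrable bound that does not depend on $t$:
\begin{equation}\label{Jbound}
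|J_\tau[u(t)]|\le C\min\big((1+\lambda)\tau^{-3/4},\,\lambda^{-2/3}\tau^{-4/3}\big).
\end{equation}
For fields with bounded fourth moments, H\"older's inequality also gives
\begin{equation}\label{Jlip}
|J_\tau[u]-J_\tau[u']|\le C\tau^{-1}\|u-u'\|_4 .
\end{equation}

\subsection{Linear decay}

Convergence to a steady state in a finite box is classical \cite{sinai}. We derive it in the norm that we need. Fix $L$ and $\lambda$, extend the noise to negative times, and let $h^{(t)}$ be the solution at time $0$ that was flat at time $-t$. It has the law of $h(t)$.

The unit-time propagators of $Z$ are independent and identically distributed. Their kernels are continuous and strictly positive, because $Ze^{-\lambda W/2}$ solves a linear parabolic equation with H\"older coefficients. By Birkhoff's theorem \cite{birk}, the image of such an operator has a finite diameter $\Delta$ for the distance $\osc\ln(Z/Z')$, and the operator contracts this distance by the factor $\tanh(\Delta/4)$. For $t,t'\ge n$, it follows that
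\[
\frac\lambda2\osc\big(h^{(t)}-h^{(t')}\big)\le\Delta_n\prod_{j<n}\tanh(\Delta_j/4),
\]
which tends to zero in probability as $n\to\infty$.

For any smooth homogeneous field $g$, Taylor's formula gives
\begin{equation}\label{taylor}
\|\partial_ig\|_1\le r^{-1}\|g(\cdot+re_i)-g\|_1+r\,\|\partial_i^2g\|_1 .
\end{equation}
Take $g=h^{(t)}-h^{(t')}$. The first term tends to zero, since Eq.~\eqref{incr} provides uniform integrability. The second is at most $Cr\lambda^{-1/3}$, and $r$ is arbitrary. Hence $\nabla h^{(t)}$ is Cauchy in $L^1$, and by Eq.~\eqref{grad} in every $L^p$.

Call the limit $u_\infty$, and its second and fourth moments $m_\infty$ and $Q_\infty$. Equations \eqref{Bt}--\eqref{Jlip} and dominated convergence show that $\mathcal B(t)$ converges. Therefore $\varphi(t)/t\to-B$ and $\av h/t\to v$, with
\begin{equation}\label{B}
B=\lambda^2\left[\frac{Q_\infty}4+\frac12\int_0^\infty J_\tau[u_\infty]\,\dd\tau\right],\qquad v=\frac\lambda2m_\infty .
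\end{equation}

\subsection{The decay rate at any coupling}

The integral in Eq.~\eqref{B} can be bounded by a heat-flow estimate of Littlewood--Paley type \cite{stein}, with a constant small enough to decide the sign of $B$.

Let $U$ and $\psi$ be built from $u_\infty$. The matrix $A=\nabla U$ is symmetric, since $u_\infty$ is a limit of gradients. One integration by parts in Eq.~\eqref{J} gives
\[
J_\tau=\av{\nabla\psi\cdot[(\tr A)U-AU]}.
\]
Each eigenvalue of $(\tr A)I-A$ is a sum of $d-1$ eigenvalues of $A$, so
\[
|(\tr A)U-AU|^2\le(d-1)\,|U|^2\tr A^2 .
\]
Both factors in $J_\tau$ are controlled by the dissipation of the heat flow:
\[
\partial_\tau\av{\psi^2}=-2\av{|\nabla\psi|^2},\qquad
\partial_\tau\av{|U|^4}=-4\av{|U|^2\tr A^2+2|AU|^2}.
\]
At $\tau=0$ both $\av{\psi^2}$ and $\av{|U|^4}$ equal $Q_\infty$, and $\av{\psi^2}\ge m_\infty^2$ for all $\tau$. Thus
\[
\int_0^\infty\av{|\nabla\psi|^2}\,\dd\tau\le\frac{Q_\infty-m_\infty^2}2,\qquad
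\int_0^\infty\av{|U|^2\tr A^2}\,\dd\tau\le\frac{Q_\infty}4 .
\]
The Cauchy--Schwarz inequality now gives, for all $d$, $\lambda$ and $L$,
\begin{equation}\label{cs}
\left|\frac{4B}{\lambda^2}-Q_\infty\right|\le\sqrt{\frac{d-1}2\,Q_\infty\,(Q_\infty-m_\infty^2)} .
\end{equation}

For $d\le3$ the right-hand side is at most $Q_\infty-m_\infty^2/2$. Hence $B\ge\lambda^2m_\infty^2/8=v^2/2$. In any dimension, Eq.~\eqref{mtwo} gives the bounds on $v^2$ in Eq.~\eqref{main}, and Eqs.~\eqref{Q} and \eqref{cs} then give $|B|\le Cv^2$. This proves statement (A) for $d\le3$.

For $d\ge4$, Eq.~\eqref{lyap} shows that $B\ge v^2-\epsilon$, which exceeds $v^2/2$ at large $\lambda$. Small $\lambda$ is covered in Section \ref{weak}.

\subsection{External field}

A constant force $F$ changes $h$ into $h+Ft$ and leaves $u$ unchanged. Following \cite{wio15}, it also adds $-F\int h\,\dd x$ to the NEP. The time integral in Eq.~\eqref{nep} contributes an extra $Fv$ to the decay rate, and the new term contributes $F(v+F)$. So
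\begin{equation}\label{force}
B_F=(F+v)^2+B-v^2 .
\end{equation}
We have $B\ge v^2$ for $d=1$ at any coupling, by Eq.~\eqref{cs}, and for any $d$ at weak coupling, by Eq.~\eqref{ratio} below. In these cases the front reverses at $F=-v$, but no force makes the mean NEP grow linearly. This differs from the behavior reported in \cite{wio15} for negative $F$. A change of sign does occur if the term $-F\int h\,\dd x$ is omitted, since the rate is then $B+Fv$.

\section{Some asymptotic results}

\subsection{Weak coupling}\label{weak}

Let $\lambda\le1$. The EW gradient $\zeta(t)$ has the spectrum $\mu_t=(1-e^{-2k^2t})\mu$. Write $\gamma=k\cdot l/(|k||l|)$. Wick's theorem gives
\begin{align*}
\av{|\zeta(t)|^4}&=\iint(1+2\gamma^2)\,\mu_t(\dd k)\mu_t(\dd l),\\
J_\tau[\zeta(t)]&=2\iint(k\cdot l)(1-\gamma^2)\,e^{-2(k^2+l^2+k\cdot l)\tau}\,\mu_t(\dd k)\mu_t(\dd l).
\end{align*}
The kernel of $J_\tau$ is bounded in modulus by $(k^2+l^2)e^{-(k^2+l^2)\tau}$. Hence $|J_\tau[\zeta]|\le C$, and by Eq.~\eqref{ir} the range $\tau>T$ contributes at most $C(1+T)^{-d}$ to its integral.

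We now replace $u$ by $\zeta$ in the bracket of Eq.~\eqref{Bt}. By Eq.~\eqref{ew}, the error in $Q$ is $O(\lambda^{1/9})$. For the integral, use Eq.~\eqref{Jlip} when $\lambda\le\tau\le\lambda^{-3}$, and Eq.~\eqref{Jbound} with the preceding bounds elsewhere. The total error is at most
\[
C\big[\lambda^{1/9}(1+|\ln\lambda|)+\lambda^{1/4}+\lambda^{1/3}\big]\le C\lambda^{1/10}.
\]
Next we replace $\mu_t$ and $\mu_{t-\tau}$ by $\mu$, and extend the integral to infinity. Treating $\tau<t/2$ and $\tau>t/2$ separately, Eq.~\eqref{ir} bounds this second error by $C(1+t)^{-d/2}$. Finally we integrate over $\tau$ and symmetrize under $l\to-l$. The result is
\begin{equation}\label{Bweak}
|\mathcal B(t)-B_0\lambda^2|\le C\lambda^2\big[\lambda^{1/10}+(1+t)^{-d/2}\big],
\end{equation}
where
\begin{equation}\label{B0}
B_0=\frac14\iint\left[1+2\gamma^2-\frac{2(k\cdot l)^2(1-\gamma^2)}{(k^2+l^2)^2-(k\cdot l)^2}\right]\mu(\dd k)\mu(\dd l).
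\end{equation}
Since Eq.~\eqref{Bweak} is uniform in $t$ and $L$, it covers the growth regime as well as the saturated one.

The fraction in Eq.~\eqref{B0} lies between $0$ and $\gamma^2/2$, because $(k^2+l^2)^2\ge4k^2l^2$. Also $\iint\gamma^2\mu\,\mu=\tr S^2\ge m_0^2/d$, where $S=\int k\otimes k\,|k|^{-2}\mu(\dd k)$ has trace $m_0$. Since $m_\infty\to m_0$ by Eq.~\eqref{ew},
\begin{equation}\label{ratio}
1+\frac3{2d}\ \le\ \lim_{\lambda\to0}\frac B{v^2}=\frac{4B_0}{m_0^2}\ \le\ 3 .
\end{equation}
For $d=1$ we have $\gamma^2=1$, and the limit is $3$. This proves statement (B) and completes the proof of (A). Replacing $\dot h$ by $v$ thus gives the right power at weak coupling, but misses the correlation between $\dot h$ and $|u|^2$, which is of the same order.

We turn to the maximum. Let $t_{\max}$ be any time at which $\varphi$ takes its largest value, and put $\ell=\lambda^{-2/(d+2)}$. Let $\lambda\to0$ with $L/\ell\to\infty$. Then $B_0$ tends to the value $B_0^\infty>0$ obtained from Eq.~\eqref{B0} with $\mu(\dd k)=\frac12\hat R(k)\,\dd k/(2\pi)^d$. By Eqs.~\eqref{phi} and \eqref{m},
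\[
f_\lambda(\theta):=\ell^d\left[\frac{R(0)}4-\varphi(\theta\ell^2)\right]
=\frac{\ell^d}4\,\Omega(\theta\ell^2)+\ell^d\int_0^{\theta\ell^2}\mathcal B(s)\,\dd s .
\]
Since $\lambda\ell\to0$, Eq.~\eqref{overlap} applies, and its right-hand side is a Riemann sum for a Gaussian integral. Using also Eq.~\eqref{Bweak}, we find
\begin{equation}\label{hump}
f_\lambda(\theta)\longrightarrow\frac{\hat R(0)}{4(8\pi\theta)^{d/2}}+B_0^\infty\,\theta,
\end{equation}
uniformly on compact subsets of $(0,\infty)$.

The minimizers of $f_\lambda$ cannot escape to infinity. Indeed, $\Omega\ge0$ and Eq.~\eqref{Bweak} give $f_\lambda(\theta)\ge B_0^\infty\theta/2$ for all $\theta\ge1$ and small $\lambda$. Nor can they escape to zero. The sum in Eq.~\eqref{overlap} decreases with $t$, so for fixed $\theta_0\le1$ and small $\lambda$ we have $f_\lambda\ge c\,\theta_0^{-d/2}-C$ on $[0,\theta_0]$. The minimizers therefore converge to the unique minimizer of the limit \eqref{hump}. With $\simeq$ meaning that the ratio tends to one,
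\begin{equation}\label{tweak}
t_{\max}\simeq\left[\frac{d\,\hat R(0)}{8\,(8\pi)^{d/2}B_0^\infty}\right]^{2/(d+2)}\lambda^{-4/(d+2)} .
\end{equation}

\subsection{Strong coupling}

At large $\lambda$ the linear decay sets in after a time that does not depend on $L$:
\begin{equation}\label{strong}
c\,\lambda^{2/3}t\le-\varphi(t)\le C\lambda^{2/3}t\qquad\text{for all }t\ge\lambda^{-2/3}.
\end{equation}
The lower bound follows from Eqs.~\eqref{lyap} and \eqref{mtwo}, and the upper one from Eqs.~\eqref{phi}, \eqref{energy} and \eqref{Q}. In the original units, the rate is of order $(\lambda D^2a^{-2d-2})^{2/3}$, a scale that does not involve $\nu$.

The maximum comes earlier. Fix $\Theta$, on which constants may now depend, and let $\lambda\to\infty$ with $t\le\Theta/\lambda$. By Eq.~\eqref{grad}, the field $g=h-W=\int_0^tb\,\dd s$ satisfies
\[
\|g\|_1\le C\lambda^{-1},\qquad \|\partial_i^2g\|_1+\|\nabla g\|_8\le C\lambda^{-1/2}.
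\]
Equation \eqref{taylor} with $r=\lambda^{-1/4}$ gives $\|\nabla g\|_1\le C\lambda^{-3/4}$. By interpolation, $\|u-\nabla W\|_4=o(\lambda^{-1/2})$. As $\nabla W$ is Gaussian with covariance $t\Sigma$,
\[
m(t)=2\epsilon t+o(\lambda^{-1}),\qquad Q(t)=\kappa t^2+o(\lambda^{-2}),\qquad
\kappa=(\tr\Sigma)^2+2\tr\Sigma^2 .
\]

The time integral of the cubic term in Eq.~\eqref{phi} is $o(\lambda^{-1})$. Indeed, it is at most $\epsilon t-m/2$ by Eq.~\eqref{energy}. It is at least $-C\lambda t^{5/2}$, by $\nabla^2h\ge-\sum_iw_i^+$ and Eq.~\eqref{grad}. Therefore
\[
\lambda\,\varphi(\theta/\lambda)\longrightarrow\epsilon\,\theta-\frac\kappa{12}\,\theta^3,
\]
uniformly in $\theta\in[0,\Theta]$ and in $L$. If $\Theta$ and $\lambda$ are large enough, Eqs.~\eqref{lyap} and \eqref{mtwo} show that $\dot\varphi<0$ for all $t\ge\Theta/\lambda$. The global maximum thus lies in the range just studied, and
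\begin{equation}\label{tstrong}
t_{\max}\simeq2\sqrt{\epsilon/\kappa}\;\lambda^{-1}.
\end{equation}
Equations \eqref{tweak} and \eqref{tstrong} prove statement (C).

\section{Conclusions}

For noise with a finite correlation length, the mean NEP decays linearly in time, at a rate comparable to the squared front velocity. We have proved this at every coupling for $d\le3$, and at weak and strong coupling for all $d$, uniformly in the system size.

The law $B\sim\lambda^2$ of \cite{wio15} is the weak-coupling end of this result, with the amplitude \eqref{B0}. At strong coupling it is replaced by $B\sim\lambda^{2/3}$. There is no conflict with the exact quadratic law of \cite{ns21}. That calculation truncates the height field itself, whereas here the field is free to develop structure below the correlation length of the noise.

At weak coupling, the maximum results from a balance between the $t^{-d/2}$ relaxation of the EW energy and the loss $B_0\lambda^2t$. The exponents $4/(d+2)=4/3,\,1,\,4/5$ for $d=1,2,3$ may be compared with the fits $1.14$, $0.98$ and $0.79$ of \cite{wio15}, which were obtained with a spectral discretization. The last two agree closely, and the first lies between our weak- and strong-coupling values. The exponent is a smooth function of $d$, so its decrease is no evidence for an upper critical dimension. Nor does $t_{\max}$ scale like the EW-to-KPZ crossover time, which grows as $\lambda^{-4}$ for $d=1$ \cite{krug}.

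Three questions are left open: the sign of $B$ at intermediate coupling for $d\ge4$, the existence of a limit of $B/\lambda^{2/3}$, and the fluctuations of $\Phi$ around its mean.

\end{document}
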